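\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathbf I}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\title[Linear filling by cutting and coning]
{Linear filling at and above the asymptotic rank\\ by cutting and coning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peteranderl proved that a complete CAT(0) space of finite asymptotic Nagata
dimension satisfies a linear isoperimetric inequality in every dimension at or
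above its asymptotic rank. We give a short proof. Using only slices and
geodesic cones, an induction on dimension reduces the problem to filling
geodesic octahedra. The proof of the inequality needs no nerve complex,
deformation theorem, minimizing filling or thick--thin decomposition. It is
also independent of Wenger's sub-Euclidean filling theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete CAT(0) space, not necessarily proper. Let $\I_k(X)$ be
the group of Ambrosio--Kirchheim integral $k$-currents \cite{AK}, and let $\M$
denote mass. For a cycle $T\in\I_k(X)$ put
\[
 \Fill(T)=\inf\{\M(V): V\in\I_{k+1}(X),\ \partial V=T\},
\]
and let $\FV_{k+1}(v)$ be the supremum of $\Fill(T)$ over the $k$-cycles of
mass at most $v$.

The space $X$ has \emph{asymptotic rank at most $k$} if the Euclidean unit ball
of $\R^{k+1}$ is not a Gromov--Hausdorff limit of rescaled subsets
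$(Y_j,d/r_j)$ of $X$ with $r_j\to\infty$. It has \emph{finite asymptotic Nagata
dimension} if there are constants $n,c,s_0>0$ such that, for every $s\ge s_0$,
it has a cover by sets of diameter at most $cs$ of which at most $n+1$ meet any
given set of diameter at most $s$.

We give a new proof of the following result, which comprises Theorems~1.1
and~1.2 of \cite{Pet}.

\begin{theorem}[Peteranderl]
Let $X$ be a complete $\mathrm{CAT}(0)$ space of finite asymptotic Nagata
dimension, and let $k\ge1$. Suppose that
\begin{enumerate}
\item[(a)] $\FV_{k+1}(v)=o(v^{(k+1)/k})$ as $v\to\infty$, or
\item[(b)] $X$ has asymptotic rank at most $k$.
\end{enumerate}
Then there is $C=C(X,k)$ such that every cycle $T\in\I_k(X)$ bounds some
$V\in\I_{k+1}(X)$ with $\M(V)\le C\,\M(T)$. If $T$ has compact support, then
$V$ can be chosen with compact support and with $\M(V)=\Fill(T)$.
\end{theorem}

The content of the theorem is the inequality. In every complete CAT(0) space, a
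compactly supported cycle has a compactly supported filling of least mass
\cite[Theorem~1.6]{W05}. As in \cite{Pet}, this gives the last sentence. We make
no other use of it.

\subsection*{Previous work}
The problem goes back to Gromov \cite{G93}. Linear inequalities were known for
symmetric spaces of noncompact type (Leuzinger \cite{Leu}) and for homogeneous
Hadamard manifolds (Isleifsson \cite{Isl}). Wenger \cite[Theorem~1.2]{W11}
proved that (b) implies (a) in every complete CAT(0) space. In asymptotic rank
two, inequalities with exponents arbitrarily close to $1$ were proved by
Dru\c{t}u, Lang, Papasoglu and Stadler \cite{DLPS} for $2$-spheres in proper
spaces, and by Lang, Stadler and Urech \cite{LSU} for compactly supported cycles
under the Nagata hypothesis. Stadler \cite{Sta} has shown that the Nagata
hypothesis cannot be dropped from the theorem.

The only earlier proof of the theorem that we know is Peteranderl's. It maps a
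minimizing filling to the nerve of a cover \cite[Lemma~2.1]{LSU}, applies a
Federer--Fleming deformation theorem there \cite[Theorem~A.2]{BWY}, maps the
result back to $X$, and refills the simplices. Noncompact supports are treated
with the thick--thin decomposition of \cite{W11a}. Case (b) is reduced to case
(a) by Wenger's theorem.

\subsection*{What is new}
Our proof of the inequality uses none of these tools. The main observation is
the following. Write $C_p$ for the geodesic cone with vertex $p$, and cut a
cycle $Z$ into small pieces $A_i$ containing points $p_i$. Up to a cycle with a
small filling, $Z$ equals $\sum_i C_{p_i}\partial A_i$. Since
$\sum_i\partial A_i=0$, we have, for any point $o$,
\[
 \sum_i C_{p_i}\partial A_i=\sum_i (C_{p_i}-C_o)\,\partial A_i .
\]
Each term on the right is a cycle, namely a suspension of a cycle of one
dimension less. So we can induct on dimension and treat each term separately,
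with no faces to match and no complex to build. The induction ends at iterated
suspensions of two points, that is, at octahedra. It shows that $k$-cycles $Z$
in balls of radius $r$ satisfy $\Fill(Z)\le o(r)\,\M(Z)$, however large their
mass. Cutting a filling of $T$ into pieces of diameter at most $r$ then gives
$\Fill(T)\le C\,\M(T)+\frac12\Fill(T)$.

Section~\ref{sec:proof} contains the whole proof of case (a). Case (b) then
follows from Wenger's theorem. However, we need only the special case of
octahedra, and Section~\ref{sec:rank} proves it directly from the definition of
rank.

The idea of modifying a filling at one large scale and absorbing
$\frac12\Fill(T)$ is Peteranderl's. Cutting and coning, combined with induction
on dimension, underlie the Euclidean filling inequalities of Gromov \cite{G83}
and Wenger \cite{W05}. The use of metric differentiation to detect rank follows
Kleiner \cite{Kle} and Wenger \cite{W11}.

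\section{Standard facts}\label{sec:facts}

Balls $B(o,r)$ are closed. The mass measure of a current $A$ is $\|A\|$. It is
concentrated on the support $\spt A$, which is separable. A \emph{$0$-cycle} is
an integral $0$-current $Z$ of total multiplicity zero. It is a sum of
$\M(Z)/2$ currents of the form $\cur x-\cur y$. The boundary of an integral
$1$-current is a $0$-cycle.

\subsection*{Sums}
Integer rectifiable currents are complete with respect to mass
\cite[Section~4]{AK}, and $\partial$ commutes with limits. Summing almost
optimal fillings therefore gives, for $k$-cycles $Z_i$ with
$\sum_i\M(Z_i)<\infty$,
\begin{equation}\label{eq:sum}
 \Fill\Big(\sum_i Z_i\Big)\le\sum_i\Fill(Z_i).
\end{equation}

\subsection*{Slices}
Let $A\in\I_m(X)$ with $m\ge1$, and let $u\colon X\to\R$ be $1$-Lipschitz. By
\cite[Theorems~5.6 and~5.7]{AK}, the restriction $A\res\{u\le t\}$ is an
integral current for almost every $t$, and the slices
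$\langle A,u,t\rangle=\partial(A\res\{u\le t\})-(\partial A)\res\{u\le t\}$
satisfy
\begin{equation}\label{eq:slice}
 \int_a^b\M(\langle A,u,t\rangle)\,dt\le\|A\|(\{a<u<b\}).
\end{equation}

\subsection*{Homotopies and cones}
Let $Y$ be a bounded complete metric space. Let $H\colon[0,1]\times Y\to X$ be a
Lipschitz map that is $\ell$-Lipschitz in the first variable. Then
$H(A)=H_\#(\cur{0,1}\times A)$ defines an additive map
$\I_m(Y)\to\I_{m+1}(X)$, and
\begin{equation}\label{eq:homotopy}
\begin{aligned}
 \partial H(A)+H(\partial A)&=(H_1)_\#A-(H_0)_\#A,\\
 \M(H(A))&\le(m+1)\,\ell\,\M(A)\int_0^1\operatorname{Lip}(H_t)^m\,dt ;
\end{aligned}
\end{equation}
see \cite[Proposition~3.4 and Lemma~3.5]{BWY}. The term $H(\partial A)$ is
omitted if $m=0$.

The geodesics $\gamma_{xy}\colon[0,1]\to X$ from $x$ to $y$ satisfy
\begin{equation}\label{eq:convex}
 d(\gamma_{xy}(t),\gamma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y')
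\end{equation}
\cite[Proposition~II.2.2]{BH}. In particular, balls are convex, and
$H_t(x)=\gamma_{px}(t)$ is $t$-Lipschitz in $x$. This homotopy defines the
\emph{cone} $C_pA=H(A)$ over any $A\in\I_m(X)$ with bounded support. By
\eqref{eq:homotopy},
\begin{equation}\label{eq:cone}
 A=\partial C_pA+C_p\partial A\quad\text{if }m\ge1,\qquad
 \M(C_pA)\le r\,\M(A)\quad\text{if }\spt A\subset B(p,r).
\end{equation}
Also $\partial C_pZ=Z$ for boundedly supported cycles $Z$ of every dimension,
including zero.

\section{The proof}\label{sec:proof}

\subsection{Cutting}
The Nagata hypothesis enters only through the next lemma. Put $K=8(n+1)(c+1)$
and $r_0=(c+1)s_0$.

\begin{lemma}\label{lem:cut}
Let $r\ge r_0$ and $m\ge1$. Every $A\in\I_m(X)$ is a finite or countable sum of
currents $A_i\in\I_m(X)$ with $\spt A_i\subset\spt A$ and
\[
 \diam\spt A_i\le r,\qquad \sum_i\M(A_i)=\M(A),\qquad
 \sum_i\M(\partial A_i)\le\M(\partial A)+\frac Kr\,\M(A).
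\]
\end{lemma}

\begin{proof}
Take the Nagata cover at scale $s=r/(c+1)$. Since $\spt A$ is separable, there
are distinct members $E_1,E_2,\dots$ of the cover such that, with
$u_i=d(\cdot,E_i)$, the open sets $\{u_i<s/4\}$ cover $\spt A$. The sets
$U_i=\{u_i<s/2\}$ have diameter at most $r$. A point $x$ lies in at most $n+1$
of them, because $x\in U_i$ implies that $E_i$ meets $B(x,s/2)$.

Cut off one piece at a time. Starting with $R_0=A$, put
\[
 A_i=R_{i-1}\res\{u_i\le t_i\},\qquad R_i=R_{i-1}-A_i .
\]
By \eqref{eq:slice} and $\|R_{i-1}\|\le\|A\|$, we can choose
$t_i\in(s/4,s/2)$ so that $A_i$ is integral and the slice
$\langle R_{i-1},u_i,t_i\rangle$ has mass at most $\frac4s\|A\|(U_i)$. The $A_i$
are the restrictions of $A$ to disjoint Borel subsets of the $U_i$, and these
subsets cover $\spt A$. This gives all assertions but the last.

Up to adding or subtracting the slice, $\partial A_i$ and $\partial R_i$ are the
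restrictions of $\partial R_{i-1}$ to complementary sets. Hence
\[
 \M(\partial A_i)+\M(\partial R_i)\le\M(\partial R_{i-1})+\tfrac8s\,\|A\|(U_i).
\]
Sum over $i$ and use $\sum_i\|A\|(U_i)\le(n+1)\M(A)$.
\end{proof}

\subsection{Suspending}
Given a ball $B=B(o,r)$ and a point $p\in B$, call $S_p=C_p-C_o$ a
\emph{suspension in $B$}. It maps $\I_m(B)$ additively to $\I_{m+1}(B)$ and
takes cycles to cycles. By \eqref{eq:cone},
\begin{equation}\label{eq:susp}
 \partial S_pA=-S_p\partial A\quad\text{if }m\ge1,\qquad
 \M(S_pA)\le3r\,\M(A).
\end{equation}
The mass bounds show that cones and suspensions commute with sums that converge
in mass in $\I_m(B)$.

For $0\le m\le k$, let $a_m(r)\ge0$ be the least constant such that
\[
 \Fill(\Phi Z)\le a_m(r)\,r^{k-m+1}\,\M(Z)
\]
whenever $Z$ is an $m$-cycle in a ball of radius $r$ and $\Phi$ is a composition
of $k-m$ suspensions in that ball. Coning from the center shows that $a_m(r)$ is
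finite. For $m=k$ the definition reads
\begin{equation}\label{eq:ak}
 \Fill(Z)\le a_k(r)\,r\,\M(Z)
 \quad\text{for all $k$-cycles $Z$ in balls of radius $r$.}
\end{equation}
For $m=0$ it suffices, by \eqref{eq:sum}, to consider $Z=\cur x-\cur y$. We then
call the $k$-cycle $\Phi Z$ an \emph{octahedron}. Its mass is at most $2(3r)^k$,
so $a_0(r)\le\FV_{k+1}\big(2(3r)^k\big)/(2r^{k+1})$. Thus hypothesis (a) implies
\begin{equation}\label{eq:base}
 \lim_{r\to\infty}a_0(r)=0 .
\end{equation}
This is the only use we make of (a).

\begin{lemma}\label{lem:step}
If $1\le m\le k$, $\delta>0$ and $\delta r\ge r_0$, then
\[
 a_m(r)\le3^k\delta+\frac K\delta\,a_{m-1}(r).
\]
\end{lemma}

\begin{proof}
Let $Z$ be an $m$-cycle in $B=B(o,r)$, and let $\Phi$ be a composition of $k-m$
suspensions in $B$. Write $Z=\sum_iA_i$ by Lemma~\ref{lem:cut} at scale
$\delta r$, omit zero terms, and pick $p_i\in\spt A_i\subset B$. Since
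$\sum_iC_o\partial A_i=C_o\partial Z=0$, the cone formula \eqref{eq:cone} gives
\[
 Z=\sum_i\partial C_{p_i}A_i+\sum_iS_{p_i}\partial A_i .
\]
Apply $\Phi$. By \eqref{eq:cone} and \eqref{eq:susp}, the cycle
$\Phi\,\partial C_{p_i}A_i$ bounds $\pm\Phi C_{p_i}A_i$, which has mass at most
$(3r)^{k-m}\delta r\,\M(A_i)$. The cycle $\Phi S_{p_i}\partial A_i$ arises from
the $(m-1)$-cycle $\partial A_i$ by $k-m+1$ suspensions in $B$. So
\eqref{eq:sum} and Lemma~\ref{lem:cut} yield
\begin{align*}
 \Fill(\Phi Z)
 &\le(3r)^{k-m}\delta r\sum_i\M(A_i)
     +a_{m-1}(r)\,r^{k-m+2}\sum_i\M(\partial A_i)\\
 &\le\Big(3^k\delta+\frac K\delta\,a_{m-1}(r)\Big)r^{k-m+1}\,\M(Z).\qedhere
\end{align*}
\end{proof}

\subsection{The linear inequality}\label{sec:linear}
Assume \eqref{eq:base}. Let first $r\to\infty$ and then $\delta\to0$ in
Lemma~\ref{lem:step}. By induction on $m$ we get $a_k(r)\to0$. Fix $r\ge r_0$
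with $a_k(r)\le1/(2K)$.

Let $T$ be a $k$-cycle with bounded support, so that $\Fill(T)<\infty$ by
coning. Cut any filling $V$ of $T$ into pieces $V_i$ by Lemma~\ref{lem:cut} at
scale $r$. Then $T=\sum_i\partial V_i$, and \eqref{eq:sum} and \eqref{eq:ak}
give
\[
 \Fill(T)\le\frac r{2K}\sum_i\M(\partial V_i)
 \le\frac r{2K}\,\M(T)+\frac12\,\M(V).
\]
Taking the infimum over $V$, we obtain
\begin{equation}\label{eq:linear}
 \Fill(T)\le\frac rK\,\M(T).
\end{equation}

Now let $T$ be any $k$-cycle. Fix $o\in X$ and put $T_t=T\res B(o,t)$. For
almost every $t>0$, the current $T_t-C_o\partial T_t$ is a cycle with bounded
support. It differs from $T$ in mass by at most
\[
 \|T\|(X\setminus B(o,t))+t\,\M(\partial T_t).
\]
This tends to zero along a sequence of such $t\to\infty$, because
$\int_0^\infty\M(\partial T_t)\,dt<\infty$ by \eqref{eq:slice}. Given $\eps>0$,
we can thus choose boundedly supported cycles $Z_j$ with
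$\M(T-Z_j)\le2^{-j}\eps$. Then $T=Z_1+\sum_{j\ge1}(Z_{j+1}-Z_j)$ is a sum of
boundedly supported cycles whose masses add up to at most $\M(T)+2\eps$. By
\eqref{eq:sum}, inequality \eqref{eq:linear} holds for $T$ as well.

Hence \eqref{eq:base} implies the conclusion of the theorem, with any $C>r/K$.
This proves case~(a).\qed

\section{Octahedra and the asymptotic rank}\label{sec:rank}

To prove case (b) without Wenger's theorem, we derive \eqref{eq:base} directly
from (b). We use Kirchheim's form of Rademacher's theorem
\cite[Theorem~2]{Kir}. Let $Q=[0,1]^{k+1}$, and let $\rho$ be a pseudometric on
$Q$ with $\rho(x,y)\le|x-y|$. Applied to the map $x\mapsto\rho(x,\cdot)\in C(Q)$,
that theorem says that for almost every interior point $z$ there is a seminorm
$N$ on $\R^{k+1}$ with
\begin{equation}\label{eq:md}
 \rho(x,y)=N(x-y)+o(|x-z|+|y-z|)\qquad\text{as }x,y\to z .
\end{equation}

\begin{lemma}\label{lem:cube}
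Suppose that $X$ has asymptotic rank at most $k$. If $f_j\colon Q\to X$ is
$L_j$-Lipschitz and $L_j\to\infty$, then
$\Fill(\partial f_{j\#}\cur Q)=o(L_j^{k+1})$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. By the Arzel\`a--Ascoli theorem,
we may assume that $\rho_j(x,y)=d(f_j(x),f_j(y))/L_j$ converges uniformly to a
pseudometric $\rho$. Let $z$ and $N$ be as in \eqref{eq:md}.

We claim that $N$ is not a norm. In a CAT(0) quadrilateral, the sum of the
squared diagonals is at most the sum of the squared sides, by comparison with
the plane \cite[Proposition~II.1.11]{BH}. This inequality passes to $\rho$ and
then to $N$, and gives
\[
 N(v+w)^2+N(v-w)^2\le2N(v)^2+2N(w)^2 .
\]
Substituting $v+w$ and $v-w$ for $v$ and $w$ gives the reverse inequality. So if
$N$ were a norm, it would be Euclidean. Choose $t_j\to0$ so slowly that
$t_jL_j\to\infty$ and $\sup|\rho_j-\rho|=o(t_j)$. Then
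\[
 \frac{d\big(f_j(z+t_jv),f_j(z+t_jw)\big)}{t_jL_j}\longrightarrow N(v-w)
\]
uniformly for $v,w$ in the unit ball of $N$. This contradicts the rank
hypothesis.

Hence $N(v)=0$ for some $v\ne0$. Let $\pi$ be the orthogonal projection onto the
hyperplane $z+v^\perp$, and fix $\eps>0$. By \eqref{eq:md}, every Euclidean ball
$D\subset Q$ with center $z$ and sufficiently small radius $t$ satisfies
\begin{equation}\label{eq:thin}
 \max_{x\in D}\rho(x,\pi(x))<\eps t .
\end{equation}
By Vitali's covering theorem, finitely many disjoint balls of this kind, each
with its own $z$, $t$ and $\pi$, cover $Q$ up to a set $E$ of volume at most
$\eps$. For large $j$, all of them satisfy \eqref{eq:thin} with $\rho_j$ in
place of $\rho$.

For such a ball $D$, apply \eqref{eq:homotopy} to the cycle $\partial\cur D$ and
the geodesic homotopy $H$ from $f_j\circ\pi$ to $f_j$ on $D$. We may take
$\ell=\eps tL_j$, and each stage of $H$ is $L_j$-Lipschitz by \eqref{eq:convex}.
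Since $\pi_\#\cur D=0$, we get
\[
 \Fill(\partial f_{j\#}\cur D)\le(k+1)\,\eps t\,L_j^{k+1}\,\M(\partial\cur D)
 =(k+1)^2\eps\,L_j^{k+1}\operatorname{vol}(D).
\]
The remaining cycle $\partial f_{j\#}\cur E$ bounds the integral current
$f_{j\#}\cur E$, of mass at most $\eps L_j^{k+1}$. Summing gives
$\Fill(\partial f_{j\#}\cur Q)\le((k+1)^2+1)\,\eps L_j^{k+1}$ for large $j$.
\end{proof}

\begin{proof}[Proof of the theorem in case \textup{(b)}]
Let $O$ be an octahedron in $B=B(o,r)$. Then $O=\partial C_oO$. Expanding the
suspensions writes $C_oO$ as a signed sum of $2^{k+1}$ iterated cones
$C_{q_1}\cdots C_{q_{k+1}}\cur{q_0}$ with all $q_i\in B$.

By the definition of the product current, the cone with vertex $q$ over a
Lipschitz cube $g\colon[0,1]^m\to B$ is the current of the cube
$(t,x)\mapsto\gamma_{q\,g(x)}(t)$. By induction and \eqref{eq:convex}, each
iterated cone is therefore $f_\#\cur Q$ for a map $f$ that is $2r$-Lipschitz in
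each variable, hence $2(k+1)r$-Lipschitz. Lemma~\ref{lem:cube} gives
$\Fill(O)=o(r^{k+1})$, uniformly in $B$ and $O$. This is \eqref{eq:base}, and
Section~\ref{sec:linear} completes the proof.
\end{proof}

\begin{remark}
Apart from showing that $N$ is Euclidean, the proof of \eqref{eq:linear} uses
the CAT(0) condition only through \eqref{eq:convex}. So it applies to every
complete metric space of finite asymptotic Nagata dimension that has a choice of
geodesics satisfying \eqref{eq:convex}, for example a Busemann space. Case (a)
is unchanged. In case (b), the definition of rank should then exclude the unit
balls of all norms on $\R^{k+1}$.
\end{remark}

\end{document}
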